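\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\tr}{tr}

\title{RC-positivity of Ricci-flat K\"ahler surfaces\\ via the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
Chou and Wu proved that the holomorphic tangent bundle of a compact nonflat
Ricci-flat K\"ahler surface is RC-positive. We give a short proof of their
theorem. The Weyl operator, the Weitzenb\"ock formula, and the theory of
symmetric spaces are replaced by a local argument using the second Bianchi
identity.

The argument also shows that the Ricci-flat metric itself is RC-positive on a
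dense open set, whether or not the surface is compact.
\end{abstract}

\section{Introduction}

Yang \cite{YangCamb} introduced RC-positivity in his solution of Yau's
conjecture that compact K\"ahler manifolds of positive holomorphic sectional
curvature are projective and rationally connected. The following theorem of Chou
and Wu \cite{CW} shows that the condition also holds for some manifolds that are
far from rationally connected. Our purpose is to give it a simpler proof. As
usual, manifolds are connected.

\begin{theorem}[Chou--Wu]\label{main}
Let $g$ be a nonflat Ricci-flat K\"ahler metric on a compact complex surface
$X$. Then $T^{1,0}X$ carries an RC-positive Hermitian metric, which can be
chosen conformal to $g$.
\end{theorem}

The theorem covers all K3 surfaces. Chou and Wu deduce from it that
RC-positivity can be lost on passing to tensor, exterior, and symmetric powers.
They also deduce that an RC-positive tangent bundle forces neither uniform
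RC-positivity nor rational connectedness, which answers
\cite[Problem 4.15]{YangForum}. Qing, Sun, and Zhou \cite{QSZ} obtained this
last conclusion independently from the Fermat quartic. Their computation uses
the embedding in $\mathbb P^3$ and does not give Theorem \ref{main}.

Like the proof in \cite{CW}, ours has two parts: we find one point at which $g$
is RC-positive, and then spread the positivity over $X$ by a conformal change.
The second part is due to Chou and Wu \cite[Section 2.1]{CW} (compare
\cite[Section 4]{YangCompos}). We reprove it in Lemma \ref{conformal} for a
K\"ahler background, where no Gauduchon metric is needed.

The difficulty, and the simplification, lie in the first part. Chou and Wu use
the decomposition of curvature in dimension four and the Hopf map to show that
$g$ is RC-positive exactly where the anti-self-dual Weyl operator $W^-$ is
invertible. If $\det W^-\equiv0$, they integrate Derdzi\'nski's Weitzenb\"ock
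formula \cite{Derdzinski} to find that $g$ is locally symmetric, and then invoke
the flatness of Ricci-flat locally symmetric spaces.

We need none of these tools. If $g$ is nowhere RC-positive, then in a suitable
unitary frame $e_1,e_2$ its only curvature components are $R_{1\bar21\bar2}$ and
the conjugate. Where these are nonzero, the Bianchi identity shows that
covariant differentiation along $e_1$ and $\bar e_2$ preserves the lines
$\mathbb Ce_1$ and $\mathbb C\bar e_2$. The definition of curvature then gives
$R_{1\bar21\bar2}=0$. Since nothing is integrated, we obtain more than one
point.

\begin{corollary}\label{dense}
A nonflat Ricci-flat K\"ahler metric on a complex surface, not necessarily
compact or complete, is RC-positive on a dense open set.
\end{corollary}

The local argument has precedents in general relativity. Translated into the
language of $W^-$, Lemma \ref{local} below is a Riemannian counterpart of the
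theorem of Brans \cite{Brans} that a vacuum spacetime of Petrov type I cannot
have an identically vanishing Weyl eigenvalue (see \cite[Section 1]{Barnes}).
The interplay between the Bianchi identity and an integrable field of isotropic
planes, here $\mathbb Ce_1\oplus\mathbb C\bar e_2$, is the idea of the
Goldberg--Sachs theorem \cite{GS,GHN}. In Riemannian geometry, the Bianchi
identity in an eigenframe of the Weyl operator was exploited by Derdzi\'nski
\cite{Derdzinski}, and recently by Catino and Dameno \cite{CD}, who obtain finer
spectral restrictions in the compact case by global methods. What we contribute
is a direct K\"ahler form of the local argument and its application to Theorem
\ref{main}. We do not use any of the results just mentioned. Besides the basic
identities of K\"ahler geometry, the proof of Theorem \ref{main} needs only the
solvability of the Poisson equation.

\section{Preliminaries}

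\subsection{RC-positivity and conformal changes}

Let $(X,g)$ be a K\"ahler manifold, and let $(E,h)$ be a Hermitian holomorphic
vector bundle over $X$ with Chern curvature $R^h$. Each $v\in E_x$ determines a
Hermitian form on $T^{1,0}_xX$,
\[
Q^h_v(u,\bar w):=\langle R^h(u,\bar w)v,v\rangle_h .
\]
Traces and eigenvalues of such forms are taken with respect to $g$.

\begin{definition}
The metric $h$ is \emph{RC-positive at $x$} if $Q^h_v$ has a positive eigenvalue
for every nonzero $v\in E_x$. It is \emph{RC-positive} if this holds at all
$x\in X$.
\end{definition}

Thus $h$ is RC-positive exactly on the open set where the continuous function
\[
m(x):=\min_{v\in E_x,\ |v|_h=1}\ \ \max_{u\in T^{1,0}_xX,\ |u|_g=1}
Q^h_v(u,\bar u)
\]
is positive.

Put $\Delta f=\sum g^{i\bar j}\partial_i\partial_{\bar j}f$. Since $g$ is
K\"ahler, this is half the Laplace--Beltrami operator. If $X$ is compact, the
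Hodge theorem \cite[Theorem 6.8]{Warner} says that $\Delta f=\rho$ has a smooth
real solution for every smooth real function $\rho$ of mean zero.

\begin{lemma}\label{conformal}
Suppose that $X$ is compact, that $\tr Q^h_v=0$ for all $v\in E$, and that $h$
is RC-positive at one point. Then some metric conformal to $h$ is RC-positive on
$X$.
\end{lemma}

\begin{proof}
Take $\delta>0$ such that the open set $U=\{m>\delta\}$ is nonempty. Choose a
smooth real function $\psi$ of mean $1$ supported in $U$, and solve
$\Delta f=1-\psi$. For $\varepsilon>0$, the metric
$h_\varepsilon=e^{-\varepsilon f}h$ has curvature
$R^h+\varepsilon\,\partial\bar\partial f\otimes\mathrm{Id}_E$. Hence, for
$|v|_h=1$,
\[
e^{\varepsilon f}Q^{h_\varepsilon}_v=Q^h_v+\varepsilon\,\partial\bar\partial f .
\]
Outside $U$ this form has trace $\varepsilon$, so it has a positive eigenvalue.
On $U$ its largest eigenvalue is at least $\delta-\varepsilon C$, where $C$ is
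the maximum of $|\partial\bar\partial f(u,\bar u)|$ over all unit vectors
$u\in T^{1,0}X$. So $h_\varepsilon$ is RC-positive as soon as
$\varepsilon C<\delta$.
\end{proof}

\subsection{K\"ahler surfaces and the Bianchi identity}

We fix notation and list the standard facts that we use (see
\cite[Chapter IX]{KN}). Extend $g$ and its Levi-Civita connection $\nabla$
complex linearly to $TX\otimes\mathbb C$. We also write $g$ for the Hermitian
metric $g(u,\bar v)$ on $T^{1,0}X$. The connection $\nabla$ is torsion-free,
preserves types, and restricts to the Chern connection of $(T^{1,0}X,g)$. Put
$R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}$ and, for vectors of
type $(1,0)$,
\[
R(s,\bar t,u,\bar v):=g\big(R(s,\bar t)u,\bar v\big),
\qquad\text{so that}\qquad Q^g_v(s,\bar t)=R(s,\bar t,v,\bar v).
\]
This tensor is symmetric in its two unbarred arguments and in its two barred
arguments, and $\overline{R(s,\bar t,u,\bar v)}=R(t,\bar s,v,\bar u)$. The second
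Bianchi identity reads
\begin{equation}\label{bianchi}
(\nabla_wR)(s,\bar t,u,\bar v)=(\nabla_sR)(w,\bar t,u,\bar v).
\end{equation}
For a unitary basis $\{e_i\}$ we write
$R_{i\bar jk\bar l}=R(e_i,\bar e_j,e_k,\bar e_l)$. Ricci-flatness means that
$\sum_iQ^g_{e_i}=0$, or equivalently, by the symmetries, that $\tr Q^g_v=0$ for
all $v$.

\begin{lemma}\label{local}
Let $g$ be a Ricci-flat K\"ahler metric on a complex surface $M$, not
necessarily compact. If $g$ is RC-positive at no point of $M$, then $g$ is flat.
\end{lemma}

\begin{proof}
At each point there is a unit vector $e_1$ such that $Q^g_{e_1}$ has no positive
eigenvalue. This form is trace-free, so it is zero. Complete $e_1$ to a unitary
basis $e_1,e_2$. Then $Q^g_{e_2}=-Q^g_{e_1}=0$ as well. Call a unitary basis
\emph{adapted} if $Q^g_{e_1}=Q^g_{e_2}=0$. For such a basis and $i=1,2$, the
symmetries of $R$ give the rule
\begin{equation}\label{rule}
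R(s,\bar t,u,\bar v)=0\quad
\text{whenever both $e_i$ and $\bar e_i$ occur among the arguments.}
\end{equation}
So the only components that can be nonzero are $a:=R_{1\bar21\bar2}$ and
$\bar a=R_{2\bar12\bar1}$. Suppose that $a\ne0$ at some point $p$.

We first choose the adapted bases smoothly near $p$. Extend the basis at $p$ to
smooth $(1,0)$-vector fields $s,t$, and consider the smooth endomorphism
$B=R(s,\bar t)$ of $T^{1,0}M$. In any adapted basis the $2\times2$ matrix of $B$
has zero diagonal, so $B^*B$ is diagonal. At $p$ we have $Be_1=ae_2$ and
$Be_2=0$, so $B^*B$ has the distinct eigenvalues $|a|^2$ and $0$. Near $p$ it
therefore has distinct eigenvalues and a smooth unitary eigenframe. At each
point this frame agrees with an adapted basis up to order and phases, so it is
itself adapted. We call it $e_1,e_2$ from now on, and work in a neighborhood of
$p$ on which $a\ne0$.

Define a complex $1$-form $\beta$ by
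$\beta(\xi)=g(\nabla_\xi e_1,\bar e_2)=-g(e_1,\nabla_\xi\bar e_2)$. Then
\begin{equation}\label{beta}
\nabla_\xi e_1\equiv\beta(\xi)\,e_2 \pmod{e_1},\qquad
\nabla_\xi\bar e_2\equiv-\beta(\xi)\,\bar e_1 \pmod{\bar e_2}.
\end{equation}
By \eqref{bianchi},
\[
(\nabla_{e_2}R)(e_1,\bar e_1,e_1,\bar e_1)
=(\nabla_{e_1}R)(e_2,\bar e_1,e_1,\bar e_1).
\]
Expand both sides by the Leibniz rule. By \eqref{rule}, the functions
$R_{1\bar11\bar1}$ and $R_{2\bar11\bar1}$ vanish identically, and so does every
term that retains both an $e_1$ and an $\bar e_1$ as arguments. Only one term is
left, and we get
\[
0=R(e_2,\bar e_1,\nabla_{e_1}e_1,\bar e_1)=\bar a\,\beta(e_1).
\]
Thus $\beta(e_1)=g(\nabla_{e_1}e_1,\bar e_2)=0$. Exchanging the roles of $e_1$
and $e_2$ gives $g(\nabla_{e_2}e_2,\bar e_1)=0$, whose complex conjugate says
that $\beta(\bar e_2)=0$.

By \eqref{beta}, $\nabla_\xi$ now preserves both line bundles $\mathbb Ce_1$ and
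$\mathbb C\bar e_2$ for every $\xi$ in the span of $e_1$ and $\bar e_2$. In
particular, $[e_1,\bar e_2]=\nabla_{e_1}\bar e_2-\nabla_{\bar e_2}e_1$ lies in
this span. Hence each term on the right of
\[
R(e_1,\bar e_2)e_1=\nabla_{e_1}\nabla_{\bar e_2}e_1
-\nabla_{\bar e_2}\nabla_{e_1}e_1-\nabla_{[e_1,\bar e_2]}e_1
\]
is a multiple of $e_1$. Pairing with $\bar e_2$ gives $a=0$, a contradiction.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Since $g$ is not flat, it is RC-positive at some point by Lemma \ref{local}.
Since it is Ricci-flat, $\tr Q^g_v=0$ for all $v$. Lemma \ref{conformal},
applied to $(E,h)=(T^{1,0}X,g)$, gives the required metric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
The set where the metric is RC-positive is open. If it missed an open ball, the
metric would be flat on that ball by Lemma \ref{local}. Einstein metrics in real
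dimension at least three are real analytic in harmonic coordinates
\cite[Theorem 5.2]{DK}. The metric would therefore be flat everywhere, contrary
to the hypothesis.
\end{proof}

\end{document}
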